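\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ox}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}


\begin{document}

\title{On syzygies of products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X=(\PP^1)^n$ be embedded by the complete linear system of an arbitrary
  ample line bundle $\cO(d_1,\dots,d_n)$, over an arbitrary field. We find the
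  exact position where each row of the Betti table of $X$ ends. When the degrees
  are distinct, the last syzygies of each row are shown to come from one scroll
  containing $X$. We also bound the beginnings of the rows from both sides. The
  bounds coincide for the $q$-th row if the $q-1$ smallest degrees equal $2$. In
  particular, we find all the nonzero positions in the Betti table of the
  anticanonical embedding.
\end{abstract}

\maketitle

\section*{Introduction}

L.~Ein and R.~Lazarsfeld discovered that almost all of the Betti table of a very
positively embedded variety is filled by nonzero entries\footnote{see \cite{EL},
\cite{EEL}, and \cite{Br} for products of two projective spaces}. This raises the
problem of locating exactly the two ends of each row. Let $A$ be the projective
coordinate algebra of a variety and $S$ be the coordinate algebra of the ambient
projective space. The $q$-th row is formed by the spaces
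$$K_{p,q}=\Tor_p^S(A,\Bbbk)_{p+q}\;,\qquad p=0,1,2,\dots
$$
J.~Park found the order of magnitude of the gaps at the two ends as the positivity
grows\footnote{see \cite{Pa1}, \cite{Pa2}}. Exact answers in all dimensions and
all degrees are rare. For the Veronese embeddings of $\PP^n$ such an answer is
conjectured in \cite{EL}, \cite{EEL}.

The goal of this paper is to treat the same problem for $X=(\PP^1)^n$ embedded by
$\cO(d_1,\dots,d_n)$, where $1\le d_1\le\dots\le d_n$. The Segre embedding, for
which all $d_i=1$, was settled by L.~Oeding, C.~Raicu and S.~Sam in \cite{ORS}.
The surface case $n=2$ is also known\footnote{the second row is described in
\cite{GP}; the length of the first row is a case of a conjecture on toric
surfaces from \cite{CCDL}, see \cite{Le}}. As far as we know, for $n\ge3$ and
general degrees the problem was open at both ends. We solve it completely at the
right end and partially at the left end. Put
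$$N_i=(d_1+1)\cdots(d_i+1)\;,\qquad N_i^\circ=(d_1-1)\cdots(d_i-1)\;,\qquad
  N_0=1\;,\qquad N=N_n\;.
$$

\begin{thmA}
  Let $1\le q\le n$. If $q=n$ and $d_1=1$, then the $q$-th row vanishes. In all
  other cases
  $$\max\{\,p\;|\;K_{p,q}\ne0\,\}=N-N_{n-q}-q\;.
  $$
\end{thmA}

\begin{thmB}
  Put $\kappa_0=0$ and $\kappa_i=(d_i+1)\,\kappa_{i-1}+2$. Let $1\le q\le n$.
  \begin{enumerate}
    \item $K_{p,q}=0$ for $p+q<\kappa_q$.
    \item If $d_1\ge2$, then $K_{p,q}\ne0$ for
          $N_q-N_q^\circ\le p+q\le N-N_{n-q}$.
    \item If moreover $d_i=2$ for all $i<q$, then $K_{p,q}=0$ outside the range
          of\/ {\upshape(2)}.
  \end{enumerate}
\end{thmB}

Both theorems hold in every characteristic. The first part of Theorem~B shows that
$X$ has Green's property $(\mathrm N_p)$ for $p\le2d_2+1$. The general bounds for
products of projective spaces give $p\le d_1$ by \cite{HSS}, and $p\le d_1+1$ in
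characteristic zero by \cite{BCR}.

We stress that the left end is {\it not\/} determined here in general. We expect
that the range in (2) is exact whenever $d_1\ge2$, but we have not proved this.
For instance, if $n\ge3$ and $d_1\ge3$, we only place the Green--Lazarsfeld index
between $2d_2+1$ and the known upper bound\footnote{see \cite{GP}, \cite{EGHP}}
$2d_1+2d_2-3$.

The paper has four sections. In \S1 we write the syzygies as cohomologies of the
exterior powers of the kernel bundle and filter these powers by line bundles. This
device is not new: splitting off a factor $\PP^1$ from a kernel bundle is the
inductive step in \cite{Pa1}. Our point is that the resulting inequalities lose
nothing at the right end, once they are written for the numbers of omitted
exterior factors.

In \S2 we prove Theorem~A and compare the last syzygies of a row with those of a
scroll (see \ref{tail}). In \S3 we prove Theorem~B. Its nonvanishing part combines
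a classical Koszul cycle with restriction to a subvariety, in the spirit of
\cite{Gr} and \cite{EL}. The last \S4 contains some examples.

\section{The kernel bundle}

\subsection{Basic notations}
  We fix a field $\Bbbk$. Let $L_i$ be the pull back of $\cO(d_i)$ from the $i$-th
  factor of $X=(\PP^1)^n$, and put
  $$W_i=H^0(X,L_i)\;,\qquad L=L_1\ox\dots\ox L_n\;,\qquad
    W=H^0(X,L)=W_1\ox\dots\ox W_n\;.
  $$
  Thus $\dim W=N$, $S=\Sym\,W$, and $A=\bigoplus_{m\ge0}H^0(X,L^m)$ is a quotient
  of $S$. The {\it kernel bundle\/} $M$ is defined by the exact sequence
  $$0\to M\to W\ox\cO_X\to L\to0\;.
  $$
  The next lemma is standard\footnote{comp. with \cite{Gr}, \cite{EL},
  \cite{Pa1}}. It holds for any product of projective spaces with any ample line
  bundle, and it is compatible with restriction from one such product to another
  one contained in it and having the same $W$.

\begin{lemma}\label{koszul}
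  $K_{p,q}\simeq H^q(X,\La^{p+q}M)$ for all $p,q\ge0$.
\end{lemma}

\begin{proof}
  Put $k=p+q$. The surjection $W\ox\cO_X\to L$ gives an exact Koszul complex
  $$0\to\La^kM\to\La^kW\ox\cO_X\to\La^{k-1}W\ox L\to\dots\to L^k\to0\;.
  $$
  The sheaves $L^m$ with $m\ge0$ have no higher cohomologies. Hence
  $H^q(X,\La^kM)$ is the cohomology of the complex of global sections at the term
  $\La^{k-q}W\ox A_q$. This complex is the degree $k$ part of the Koszul complex
  that computes $\Tor^S(A,\Bbbk)$.
\end{proof}

  In particular, the rows with $q>n$ vanish. From now on $k$ always means $p+q$.

\subsection{Filtration by line bundles}\label{filt}
  Let us evaluate the tensor factors of $W$ one at a time, starting from the last.
  This gives a chain of surjections
  $$W\ox\cO_X=Q_n\to Q_{n-1}\to\dots\to Q_0=L\;,
  $$
  where $Q_i=W_1\ox\dots\ox W_i\ox L_{i+1}\ox\dots\ox L_n$. The bundles
  $G_i=\ker(Q_n\to Q_i)$ have rank $N-N_i$ and form a filtration
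  $$0=G_n\subset G_{n-1}\subset\dots\subset G_0=M\;.
  $$
  The kernel of $H^0(\cO(d))\ox\cO\to\cO(d)$ on $\PP^1$ has rank $d$, degree $-d$,
  and no global sections. So it is isomorphic to $\cO(-1)^{\oplus d}$. Therefore
  \begin{equation}\label{pieces}
     G_{i-1}/G_i=\ker(Q_i\to Q_{i-1})\simeq
     \cO(0,\dots,0,-1,d_{i+1},\dots,d_n)^{\oplus(N_i-N_{i-1})}\;,
  \end{equation}
  where $-1$ stands in the $i$-th place.

\subsubsection{Profiles.}\label{profiles}
  We call $(k_1,\dots,k_n)\in\mathbb Z^n$ {\it a profile of weight $k$\/} if
  $$0\le k_i\le N_i-N_{i-1}\quad\text{for all }i\;,\qquad k_1+\dots+k_n=k\;.
  $$
  With a profile we associate the numbers
  $$h_i=k_1+\dots+k_i\;,\qquad u_i=N_i-h_i\;.
  $$
  By the definition of a profile, both sequences are nondecreasing:
  \begin{equation}\label{monotone}
     0=h_0\le h_1\le\dots\le h_n=k\;,\qquad 1=u_0\le u_1\le\dots\le u_n=N-k\;.
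  \end{equation}
  The bundle $\La^kM$ has a filtration whose quotients
  $$\La^{k_1}(G_0/G_1)\ox\La^{k_2}(G_1/G_2)\ox\dots\ox\La^{k_n}(G_{n-1}/G_n)
  $$
  are numbered by the profiles of weight $k$. By \eqref{pieces}, such a quotient
  is a direct sum of copies of one line bundle $\cO(a_1,\dots,a_n)$, where
  \begin{equation}\label{degrees}
     a_i=d_ih_{i-1}-k_i=(d_i+1)\,h_{i-1}-h_i=u_i-(d_i+1)\,u_{i-1}\;.
  \end{equation}
  Similarly, $\La^kM/\La^kG_j$ is filtered by the bundles
  $\La^h(M/G_j)\ox\La^{k-h}G_j$ with $h>0$. Hence it is filtered by the quotients
  above whose profiles have $h_j>0$.

\subsubsection{Types.}
  Let $J\subset\{1,\dots,n\}$. We say that a profile {\it has type $J$\/} if
  $a_i\le-2$ for $i\in J$ and $a_i\ge0$ for $i\notin J$. By the K\"unneth formula,
  $H^q(X,\cO(a_1,\dots,a_n))\ne0$ if and only if the profile has a type $J$ with
  $\#J=q$. A profile with some $a_i=-1$ has no type, and its line bundle has no
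  cohomologies at all.

\begin{lemma}\label{bounds}
  Let a profile of weight $k$ have type $J$, and let $\#J=q$. Then
  $$\kappa_q\;\le\;k\;\le\;N-\prod_{i\notin J}(d_i+1)\;\le\;N-N_{n-q}\;.
  $$
  If moreover $h_j>0$, then $J$ meets $\{1,\dots,j\}$.
\end{lemma}

\begin{proof}
  For $i\notin J$ the last expression in \eqref{degrees} gives
  $u_i\ge(d_i+1)\,u_{i-1}$. For $i\in J$ we have $u_i\ge u_{i-1}$ by
  \eqref{monotone}. Since $u_0=1$, we get
  $$N-k=u_n\ge\prod_{i\notin J}(d_i+1)\;.
  $$
  The product has $n-q$ factors and $d_1\le\dots\le d_n$, so it is at least
  $N_{n-q}$.

  Now write $J=\{j_1<\dots<j_q\}$ and put $j_0=0$. The middle expression in
  \eqref{degrees}, together with \eqref{monotone} and $j_t\ge t$, gives
  $$h_{j_t}\ge(d_{j_t}+1)\,h_{j_t-1}+2\ge(d_t+1)\,h_{j_{t-1}}+2\;.
  $$
  By induction, $h_{j_t}\ge\kappa_t$. Hence $k\ge h_{j_q}\ge\kappa_q$.

  Finally, let $h_j>0$ and let $i\le j$ be the first index with $k_i>0$. Then
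  $h_{i-1}=0$ and $a_i=-k_i<0$. So $i\in J$.
\end{proof}

\section{The ends of the rows}

  Throughout this section we fix $1\le q\le n$ and put $G=G_{n-q}$.

\subsection{Comparison with a subbundle}
  The inclusion $G\subset M$ induces a map
  \begin{equation}\label{iota}
     \iota_k:H^q(X,\La^kG)\to H^q(X,\La^kM)\;.
  \end{equation}

\begin{proposition}\label{compare}
  The map $\iota_k$ is injective for $k>N-N_{n-q+1}$. If $q<n$, then it is
  bijective for
  \begin{equation}\label{tailrange}
     k>N-N_{n-q-1}\,(d_{n-q+1}+1)\;.
  \end{equation}
\end{proposition}

\begin{proof}
  Put $C=\La^kM/\La^kG$. By \ref{profiles}, $C$ is filtered by line bundles whose
  profiles have weight $k$ and $h_{n-q}>0$. If $k>N-N_{n-q+1}$, then by Lemma
  \ref{bounds} none of these profiles has a type of cardinality $q-1$. Hence
  $H^{q-1}(X,C)=0$ and $\iota_k$ is injective.

  Let $q<n$ and assume \eqref{tailrange}. This implies $k>N-N_{n-q+1}$, so it
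  remains to show that $H^q(X,C)=0$. Suppose that one of our profiles has a type
  $J$ with $\#J=q$. By the last assertion of Lemma \ref{bounds}, $J$ meets
  $\{1,\dots,n-q\}$. Thus the complement of $J$, which has $n-q$ elements,
  contains an index greater than $n-q$. Therefore
  $$\prod_{i\notin J}(d_i+1)\ge N_{n-q-1}\,(d_{n-q+1}+1)\;.
  $$
  Now the upper bound for $k$ in Lemma \ref{bounds} contradicts
  \eqref{tailrange}.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}
  If $k>N-N_{n-q}$, then by Lemma \ref{bounds} no profile of weight $k$ has a type
  of cardinality $q$. Hence $H^q(X,\La^kM)=0$, and $K_{k-q,q}=0$ by Lemma
  \ref{koszul}.

  Now let $k=N-N_{n-q}$, which is the rank of $G$. Then
  $$\La^kG=(\det Q_{n-q})^{-1}=(L_{n-q+1}\ox\dots\ox L_n)^{-N_{n-q}}\;,
  $$
  and the K\"unneth formula gives
  \begin{equation}\label{last}
     \dim H^q(X,\La^kG)=\prod_{i>n-q}(d_iN_{n-q}-1)\;.
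  \end{equation}
  This number is positive unless $q=n$ and $d_1=1$, because $N_{n-q}\ge2$ for
  $q<n$. Since $k>N-N_{n-q+1}$, the map $\iota_k$ is injective by Proposition
  \ref{compare}. So $K_{k-q,q}\ne0$ outside the exceptional case.

  In the exceptional case $d_1=1$, so every profile has $a_1=-k_1\ge-1$. Thus no
  type contains the index $1$, and $H^n(X,\La^kM)=0$ for all $k$.\qed

\subsection{The last syzygies of a row}
  Let $X''$ be the product of the last $q$ factors of $X$. We write $L''$ and
  $M''$ for its line bundle and kernel bundle, and put
  $W'=W_1\ox\dots\ox W_{n-q}$. The linear spans of the fibers of $X\to X''$ sweep
  out a scroll
  $$\Sigma_q=\PP^{N_{n-q}-1}\times X''\;,\qquad
    X\subset\Sigma_q\subset\PP^{N-1}\;,
  $$
  which is embedded by $\cO(1)\boxtimes L''$.

\begin{theorem}\label{tail}
  Let $q<n$ and $p+q>N-N_{n-q-1}\,(d_{n-q+1}+1)$. Then the natural map
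  $$K_{p,q}(\Sigma_q)\to K_{p,q}(X)
  $$
  is an isomorphism. In particular, if $d_{n-q}<d_{n-q+1}$, then the last nonzero
  Betti number in the $q$-th row of $X$ equals $\prod_{i>n-q}(d_iN_{n-q}-1)$.
\end{theorem}

\begin{proof}
  The kernel bundle $M_\Sigma$ of $\Sigma_q$ fits into an exact sequence
  $$0\to W'\ox M''\to M_\Sigma\to\Omega^1(1)\boxtimes L''\to0\;.
  $$
  The bundles $\Omega^j(j)$ with $j\ge1$ on a projective space have no
  cohomologies. Hence, by the K\"unneth formula, the inclusion of $W'\ox M''$
  induces an isomorphism
  $$H^q\bigl(X'',\La^k(W'\ox M'')\bigr)\simeq H^q(\Sigma_q,\La^kM_\Sigma)\;.
  $$
  The restriction of $W'\ox M''\subset M_\Sigma$ to $X$ is $G\subset M$, and the
  left hand side above equals $H^q(X,\La^kG)$. So, by Lemma \ref{koszul}, the map
  in question is $\iota_k$, and Proposition \ref{compare} applies. If
  $d_{n-q}<d_{n-q+1}$, then $k=N-N_{n-q}$ satisfies \eqref{tailrange}, and the
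  last assertion follows from \eqref{last}.
\end{proof}

\begin{corollary}\label{linear}
  Let $n\ge2$. The linear strand of $X$ has length $N-N_{n-1}-1$, and
  $$\dim K_{p,1}=p\binom{N-N_{n-1}}{p+1}\quad\text{for}\quad
    p\ge N-N_{n-2}\,(d_n+1)\;.
  $$
\end{corollary}

\begin{proof}
  For $q=1$ we have $G=\cO(0,\dots,0,-1)^{\oplus(N-N_{n-1})}$ by \eqref{pieces},
  and $\dim H^1(\PP^1,\cO(-p-1))=p$.
\end{proof}

\section{The beginnings of the rows}

\subsection{Vanishing}\label{van}
  By Lemma \ref{bounds}, no profile of weight $k<\kappa_q$ has a type of
  cardinality $q$. Together with Lemma \ref{koszul}, this proves part (1) of
  Theorem~B. Recall that a projectively normal variety has property
  $(\mathrm N_p)$ if $K_{i,q}=0$ for all $i\le p$ and $q\ge2$.

\begin{corollary}\label{Np}
  If $n\ge2$, then $X$ has property $(\mathrm N_{2d_2+1})$.
\end{corollary}

\begin{proof}
  We have $\kappa_2=2d_2+4$ and $\kappa_{q+1}\ge\kappa_q+2$. Hence
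  $\kappa_q-q\ge2d_2+2$ for $2\le q\le n$.
\end{proof}

\subsection{Nonvanishing}
  In the rest of this section we assume $d_1\ge2$. Let us write $X=Y\times Z$,
  where $Y$ is the product of any $q\ge1$ factors. We use the notations $L_Y$,
  $W_Y$, $M_Y$, $W_Z$ in the obvious sense, write $\omega_Y$ for the canonical
  bundle of $Y$, and put
  $$m=\dim W_Y=\prod(d_i+1)\;,\qquad
    m^\circ=\dim H^0(Y,L_Y\ox\omega_Y)=\prod(d_i-1)\ge1\;,
  $$
  where the products run over the factors of $Y$. The next lemma is
  classical\footnote{comp. with \cite{Gr} and \cite[\S5]{EL}}.

\begin{lemma}\label{top}
  $H^0(Y,\La^jM_Y^*\ox\omega_Y)\ne0$ for $m-m^\circ\le j\le m-1$.
\end{lemma}

\begin{proof}
  Put $B=L_Y\ox\omega_Y$ and $t=m-1-j$, so that $0\le t\le m^\circ-1$. Since $M_Y$
  has rank $m-1$ and determinant $L_Y^{-1}$, we have
  $\La^jM_Y^*\ox\omega_Y\simeq\La^tM_Y\ox B$. The global sections of this bundle
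  form the kernel of the Koszul differential
  $$\La^tW_Y\ox H^0(Y,B)\to\La^{t-1}W_Y\ox H^0(Y,B\ox L_Y)\;.
  $$
  Take linearly independent $s_0,\dots,s_t\in H^0(Y,B)$ and a nonzero
  $f\in H^0(Y,\omega_Y^{-1})$. The element
  $$\sum_{i=0}^t(-1)^i\,fs_0\wedge\dots\wedge\widehat{fs_i}\wedge\dots\wedge
    fs_t\ox s_i
  $$
  is nonzero, because the $fs_i\in W_Y$ are linearly independent. It lies in the
  kernel, because $(fs_l)\,s_i=(fs_i)\,s_l$ for all $i$, $l$.
\end{proof}

\begin{proposition}\label{nonvan}
  $H^q(X,\La^kM)\ne0$ for $m-m^\circ\le k\le N-N/m$.
\end{proposition}

\begin{proof}
  Choose a $\Bbbk$-point $z\in Z$ and split $W_Z=\Bbbk w\oplus U$, where $U$
  consists of the sections vanishing at $z$. Then $\dim U=N/m-1$. Each $k$ in the
  stated range can be written as $k=j+l$ with
  $$m-m^\circ\le j\le m-1\;,\qquad0\le l\le(m-1)(N/m-1)\;.
  $$
  The pull back of $M_Y\ox W_Z=(M_Y\ox w)\oplus(M_Y\ox U)$ to $X$ is a subbundle
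  of $M$. On the other hand,
  $$M|_{Y\times z}=(M_Y\ox w)\oplus(W_Y\ox U\ox\cO_Y)\;.
  $$
  Pulling back to $X$, restricting to $Y\times z$, and projecting onto a direct
  summand, we get maps
  $$H^q\bigl(Y,\La^jM_Y\ox\La^l(M_Y\ox U)\bigr)\to H^q(X,\La^kM)\to
    H^q(Y,\La^jM_Y)\ox\La^l(W_Y\ox U)\;.
  $$
  Their composition is induced by the inclusion
  $M_Y\ox U\subset W_Y\ox U\ox\cO_Y$. It is enough to show that this composition
  is nonzero. Since $\dim Y=q$, its Serre dual is the map
  $$H^0(Y,\La^jM_Y^*\ox\omega_Y)\ox\La^l(W_Y\ox U)^*\to
    H^0\bigl(Y,\La^jM_Y^*\ox\omega_Y\ox\La^l(M_Y\ox U)^*\bigr)
  $$
  that takes $\varphi\ox\eta$ to $\varphi\ox\overline\eta$, where $\overline\eta$
  is the restriction of $\eta$ to $\La^l(M_Y\ox U)$. By Lemma \ref{top} we can
  take $\varphi\ne0$. We can take $\overline\eta\ne0$, because $l$ does not exceed
  the rank of $M_Y\ox U$. Since $Y$ is integral, $\varphi\ox\overline\eta\ne0$.
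\end{proof}

\subsection{Proof of Theorem B}
  Part (1) was proved in \ref{van}. For (2) we apply Proposition \ref{nonvan}
  twice. The product of the first $q$ factors covers the range
  $$N_q-N_q^\circ\le k\le N-N/N_q\;.
  $$
  For $q=n$ this is all we need. Let $q<n$. The product of the last $q$ factors
  has $m=N/N_{n-q}$ and covers a range containing
  $$N/N_{n-q}\le k\le N-N_{n-q}\;.
  $$
  Since $N_q\ge3$ and $N_{n-q}\ge3$, we have $N/N_{n-q}\le N/3<N-N/N_q$. So there
  is no gap between the two ranges, and (2) follows.

  Under the assumption of (3) the recursion gives $\kappa_{q-1}=3^{q-1}-1$. Hence
  $$\kappa_q=3^{q-1}(d_q+1)-(d_q-1)=N_q-N_q^\circ\;.
  $$
  Now (3) follows from (1) and Theorem~A.\qed

\subsubsection{The remaining gap.}
  The recursion gives $\kappa_q\ge2N_q/(d_1+1)$. On the other hand,
  $$N_q-N_q^\circ=N_q\Bigl(1-\prod_{i\le q}\bigl(1-\tfrac2{d_i+1}\bigr)\Bigr)\le
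    \frac{2qN_q}{d_1+1}\;.
  $$
  Thus, for $d_1\ge2$, the least $k$ with $K_{k-q,q}\ne0$ always lies between
  $\kappa_q$ and $q\,\kappa_q$, whatever the number of factors is.

\section{Some examples}

\begin{example}[the anticanonical embedding]\label{antican}
  Let all $d_i=2$. Then part (3) of Theorem~B applies to every row, and for
  $1\le q\le n$ we get
  $$K_{p,q}\ne0\quad\Longleftrightarrow\quad
    3^q-1-q\le p\le3^n-3^{n-q}-q\;.
  $$
  For instance, the three rows of $(\PP^1)^3\subset\PP^{26}$ occupy the positions
  $1\le p\le17$, $6\le p\le22$, and $p=23$.
\end{example}

\begin{example}[one factor is a conic]
  Let $n\ge2$ and $d_1=2$, the other degrees $d_i\ge2$ being arbitrary. The second
  row occupies exactly the positions
  $$2d_2+2\le p\le N-N_{n-2}-2\;.
  $$
  Together with Corollary \ref{Np}, this shows that $X$ has property
  $(\mathrm N_p)$ if and only if $p\le2d_2+1$.
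\end{example}

\begin{example}[the degrees $2,3,4$]
  Here $N_1=3$, $N_2=12$, $N=60$. The first row occupies the positions
  $1\le p\le47$, and by Corollary \ref{linear}
  $$\dim K_{p,1}=p\binom{48}{p+1}\quad\text{for }p=45,46,47\;.
  $$
  The second row occupies the positions $8\le p\le55$, and by Theorem \ref{tail}
  its last entry is $\dim K_{55,2}=(3\cdot3-1)(4\cdot3-1)=88$. These numbers do
  not depend on the characteristic.
\end{example}

\end{document}
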